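\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\les}{\lesssim}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\title[Variable potentials: the sharp range]{Strichartz estimates for variable potentials: the sharp range of time integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
We consider in $\R^d$, $d\ge3$, the equation
\be\label{eq}
i\partial_t\psi+H(t)\psi=\Psi,\qquad H(t)=-\Delta+V(x,t),\qquad \psi(0)=\psi_0,
\ee
where $V$ is real and may be large. When $\Psi=0$ the mass $\|\psi(t)\|_2^2$ is constant however $V$ varies, but the energy is not.

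Let $P_p(t)$ be the spectral projection of $H(t)$ on $(-\infty,0)$, and let $P_c(t)=I-P_p(t)$. Put $2^*=\frac{2d}{d-2}$ and
$$
X=L^{2^*},\qquad X'=L^{\frac{2d}{d+2}},\qquad X_2=L^{2^*,2}\subset X,\qquad X_2'=L^{\frac{2d}{d+2},2}\supset X'.
$$
Call a real $W\in L^{d/2}$ \emph{regular} if $(-\Delta+W)f=0$ has no nonzero solution in $\dot H^1$, that is, if zero is neither an eigenvalue nor a resonance. For a regular potential independent of time, one has the endpoint Strichartz estimate
$$
\|P_c\psi\|_{L^2_tX_2}\les\|\psi_0\|_2+\|\Psi\|_{L^2_tX_2'}.
$$

Beceanu \cite{Bec13} stated, with a sketch of proof, a version of this estimate in $\R^3$ for potentials that change shape and need not converge as $t\to\infty$. His main assumption is that $\partial_tV$ is in $L^p_t$, with values in a weighted space, for some $p<2$. He also conjectured conditional estimates for larger $p$ when $d\ge4$.

This paper determines the exact range of $p$. In every dimension $d\ge3$, and in scale-invariant spaces, the estimate holds for $p\le2$ and can fail for $p>2$. The conditional estimate holds for all $p\le\infty$, under a smallness condition if $p=\infty$. With more time derivatives, a correction of $P_c(t)$ restores the unconditional estimate beyond $p=2$.

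\section{Main results}
Let $Y=L^{d/2}$ unless otherwise stated. We always assume:
\begin{itemize}
\item[i)] There is a compact set $K\subset Y$ of regular potentials such that
$$V(x,t)=\lambda(t)^2\,W_t\big(\lambda(t)(x-y(t))\big)$$
for some $W_t\in K$, $\lambda(t)>0$ and $y(t)\in\R^d$.
\item[ii)] $V\in C([0,\infty);Y)$.
\end{itemize}
No bounds or regularity are imposed on $\lambda$ and $y$. A hypothesis on $\partial_tV$ means that $V(t)-V(s)$ is the Bochner integral over $[s,t]$ of a function in the stated space.

\begin{theorem}\label{T1}
Let $d\ge3$, $1\le p\le2$ and $\frac2p+\frac dq=4$. If $(d,p)=(3,2)$, take $Y=L^{3/2,1}$. Suppose that $\partial_tV\in L^p_tL^q_x$. Then
\be\label{main}
\|\psi\|_{L^\infty_tL^2_x}+\|P_c\psi\|_{L^2_tX_2}\le C\big(\|\psi_0\|_2+\|\Psi\|_{L^2_tX_2'}+\|P_p\Psi\|_{L^1_tL^2_x}\big),
\ee
where $C$ depends only on $d$, $p$, $K$ and $\|\partial_tV\|_{L^p_tL^q_x}$. When the right side is finite, there is $\psi_+\in L^2$ such that
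\be\label{scat}
\lim_{t\to\infty}\|P_c(t)\psi(t)-e^{-it\Delta}\psi_+\|_2=0.
\ee
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge3$, $1\le p\le\infty$ and $\frac2p+\frac dq=4$. Suppose that one of the norms
\be\label{norms}
\big\||x|^{2-2/p}\partial_tV\big\|_{L^p_tL^{d/2}_x},\qquad \|\partial_tV\|_{L^p_tL^q_x}\quad(\text{the latter if }q\ge1)
\ee
is finite. If $p=\infty$, suppose that it is below a constant depending on $d$ and $K$. Then
$$
\|\psi\|_{L^\infty_tL^2_x}+\|\psi\|_{L^2_tX_2}\les\|\psi_0\|_2+\|\Psi\|_{L^2_tX_2'}+\|P_p\psi\|_{L^2_tX}.
$$
\end{theorem}

\begin{theorem}\label{T3}
Let $d\ge3$. There is a regular $W\in C_c^\infty$ for which the potentials
$$V(x,t)=W\big(x-e_1\sin((1+t)^\alpha)\big),\qquad 0<\alpha\le\tfrac12,$$
have the following properties. The norms \eqref{norms} are finite for $p>\frac1{1-\alpha}$, and:
\begin{itemize}
\item[a)] If $\alpha=\frac12$, then $P_c\psi\notin L^2_tX$ for some $\psi_0\in L^2$ and $\Psi=0$.
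\item[b)] If $\alpha<\frac12$, then $P_c\psi\notin L^2_tX$ for some $\psi_0\in L^2$ and $\Psi\in L^2_tX'$.
\end{itemize}
Thus Theorem \ref{T1} fails for every $p>2$, and for $1<p\le2$ the last term of \eqref{main} cannot be omitted.
\end{theorem}

\begin{theorem}\label{T4}
Let $d\ge3$ and $\lambda\equiv1$. Suppose that $\partial_t^kV\in L^2_tL^{d/2}_x\cap L^\infty_tL^{d/2}_x$ for some $k\ge2$. Then there are $T$ and orthogonal projections $\Pi(t)$, $t\ge T$, with $\|\Pi(t)-P_p(t)\|_{L^2\to L^2}\to0$, such that every solution with $\Psi=0$ satisfies
$$
\|(I-\Pi)\psi\|_{L^2([T,\infty);X_2)}\les\|\psi_0\|_2 .
$$
These solutions also satisfy \eqref{scat}.
\end{theorem}

Remarks:

1) The theorem of \cite{Bec13} concerns $d=3$, $p<2$ and the norm
$$\|F\|_{\mathrm B}=\sum_{k\in\mathbb Z}2^{k/2}\|F\|_{L^2(2^k\le|x|<2^{k+1})}.$$
It assumes precompactness in $\mathrm B$ modulo symmetries, $|x|^{2-2/p}\partial_tV\in L^p_t\mathrm B$, and an additional angular bound. H\"older's inequality on dyadic shells gives $\mathrm B\subset L^{3/2,1}$ and $\|F\|_q\les\||x|^{2-2/p}F\|_{\mathrm B}$. Rotations can be absorbed into $K$. So Theorem \ref{T1} enlarges both spaces, removes the angular bound, and adds $p=2$ and all $d\ge4$.

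2) We make explicit two conditions that are implicit in \cite{Bec13}. Regularity is required on the closure of the family, as it must be for the uniform wave operator bounds used there. Condition ii) provides a unitary propagator. In Theorem \ref{T1} it is automatic if $V(t)$ is never zero, by the argument of Lemma \ref{Lslow}.

3) The estimate of \cite{Bec13} is printed without the term $P_p\Psi$. This term vanishes if $\Psi=0$ or if there are no bound states. Theorem \ref{T3}\,b) shows that the correction is needed in general. The examples satisfy the angular bound of \cite{Bec13} when its parameter $\epsilon$ lies in $(\frac12,1)$.

4) Remark 4 of \cite{Bec13} predicts estimates, conditional on control of $P_p\psi$, for $p<\infty$ when $d=4$ and for $p\le\infty$ when $d\ge5$. The spaces proposed there embed in $L^{d/2}$ by the Hausdorff--Young and H\"older inequalities. Theorem \ref{T2} therefore proves the prediction and extends it to all $p\le\infty$ for $d=3,4$. Without bound states it is unconditional, and $\partial_tV$ need not decay at all.

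5) Theorem \ref{T4} covers $V(t)=U((1+t)^\alpha)$ for every $0<\alpha<1$, whenever $U:[1,\infty)\to K$ has bounded derivatives of all orders in $L^{d/2}$.

\section{History of the problem}
The free endpoint estimate is due to Keel--Tao \cite{KT}. For fixed critical potentials, see Goldberg \cite{Gol}, Beceanu \cite{Bec11} and Mizutani \cite{Miz}. The last of these gives the double endpoint in all dimensions $d\ge3$, which we use.

Among time-dependent potentials, small ones were treated by Rodnianski--Schlag \cite{RS}, those integrable in time by D'Ancona--Pierfelice--Visciglia \cite{DPV}, and periodic ones by Goldberg \cite{Gol}.

For a \emph{fixed profile} moving slowly in $\R^3$, Beceanu \cite{Bec11} proved an estimate of the form in Theorem \ref{T2}, by comparing weighted Duhamel operators. Our Proposition \ref{freeze} develops that idea. Beceanu--Soffer \cite{BS} controlled the bound states of a fixed profile whose position and scale are in $\dot H^{1/2}\cap C$. Such paths need not be differentiable, so their result is not contained in ours.

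For \emph{changing profiles}, the closest result we know is \cite{Bec13}. It notes that $\partial_tV\in L^2_tL^1_x$ is accessible for the heat equation; Theorem \ref{T1} reaches this class for \eqref{eq}. Fishman--Soffer \cite{FS} studied scattering for adiabatic potentials that eventually become stationary. Frank--Gang \cite{FG} obtained adiabatic dispersive estimates in one dimension. For the wave equation, Metcalfe--Sterbenz--Tataru \cite{MST} proved local energy decay on slowly varying backgrounds under a uniform zero-energy condition.

The projections in Theorem \ref{T4} come from the known superadiabatic iteration of Kato's construction \cite{Kat}; see Berry \cite{Ber}, Joye--Pfister \cite{JP} and Nenciu \cite{Nen}.

\section{Proofs}
\subsection{Idea of the proof}
We use no wave operators. We cut time into intervals on which $V$ moves by a small amount in $L^{d/2}$, and freeze $V$ on each. There may be infinitely many intervals, so restarting from the conserved mass on each of them would give a divergent sum. Instead we commute time cutoffs with the free Duhamel operator. Between localized potentials its kernel decays like $|t-s|^{-3/2}$. The commutators are then small in square sum, even when the intervals carry very different spatial scales.

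This controls $\psi$ in terms of $P_p\psi$. We apply it to $P_c\psi$, whose equation contains the source $\dot P_p\psi$. By the mass bound, that source lies in a dual Strichartz space when $p\le2$.

\subsection{Known estimates}
Scalar products are linear in the first variable. On an interval with left endpoint $t_0$, set
$$\Gamma F(t)=-i\int_{t_0}^te^{-i(t-s)\Delta}F(s)\,ds,\qquad\text{so that}\quad(i\partial_t-\Delta)\Gamma F=F.$$
Let $1\le p\le2$ and $\frac2{p'}+\frac dr=\frac d2$. By \cite{KT}, $u=e^{-i(t-t_0)\Delta}u_0+\Gamma(F_1+F_2)$ satisfies
\be\label{free}
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tX_2}\les\|u_0\|_2+\|F_1\|_{L^2_tX_2'}+\|F_2\|_{L^p_tL^{r'}_x}.
\ee
Put $\rho=\frac{2d}{d-3}$, with $\rho=\infty$ if $d=3$. Then $\|e^{-it\Delta}\|_{L^{\rho'}\to L^\rho}\les|t|^{-3/2}$.

Write $H_W=-\Delta+W$, and let $P_W$ be its spectral projection on $(-\infty,0)$. Mizutani \cite{Miz} proves the following for regular $W\in L^{d/2}$. The spectrum of $H_W$ in $[0,\infty)$ is purely absolutely continuous, and if $(i\partial_t+H_W)v=F$ with $v(t_0)=0$, then
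\be\label{miz}
\|(I-P_W)v\|_{L^2_tX}\le C_W\|F\|_{L^2_tX'}.
\ee

By ii), on short intervals $V$ is a bounded function plus one that is small in $L^\infty_tL^{d/2}_x$. A contraction argument with \eqref{free} then gives a unique solution of \eqref{eq} in $C_tL^2_x\cap L^2_{t,\rm loc}X_2$, for sources in $L^1_{t,\rm loc}L^2_x+L^2_{t,\rm loc}X_2'$. If $\psi$ and $h$ are solutions with sources $\Psi$ and $G$, mollifying in $x$ gives
\be\label{mass}
i\tfrac d{dt}\langle\psi,h\rangle=\langle\Psi,h\rangle-\langle\psi,G\rangle.
\ee

\subsection{The spectral projections}
Let $R_0=R_0(z)=(-\Delta-z)^{-1}$. For $z$ in a compact subset of $\{\operatorname{Re}z<0\}$, its kernel is $O(|x|^{2-d}e^{-c|x|})$.

\begin{lemma}\label{Lres}
There is a circle $\gamma\subset\{\operatorname{Re}z<0\}$, centered on $\R$, which encloses the negative spectrum of $H_W$ for all real $W$ close enough to $K$ in $L^{d/2}$.

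Let $2^*\le b<\infty$, or let $b=\infty$, $d=3$ and $Y=L^{3/2,1}$. Then $(I+R_0(z)W)^{-1}$ exists on $X\cap L^b$. It is uniformly bounded and norm continuous for $z\in\gamma$ and $W$ close enough to $K$ in $Y$.
\end{lemma}

\begin{proof}
Let $W_n\to W\in K$ in $L^{d/2}$. Splitting $W$ into a small and a bounded part shows that the $H_{W_n}$ are uniformly bounded below. Their negative spectrum is discrete. Suppose they had negative eigenvalues tending to $0$, with eigenfunctions normalized by $\|\nabla f_n\|_2=1$. Then $\langle W_nf_n,f_n\rangle\le-1$. By Rellich's theorem, a weak limit $f\in\dot H^1$ satisfies $\langle Wf,f\rangle\le-1$ and $H_Wf=0$. This contradicts regularity. Since $K$ is compact, $\gamma$ exists.

The norm of $R_0W$ on $X\cap L^b$ is $O(\|W\|_Y)$. This follows from the Hardy--Littlewood--Sobolev inequality if $b<\infty$, and from $|x|^{-1}\in L^{3,\infty}$ if $b=\infty$. The operator is norm continuous in $z$ by the resolvent identity. It is compact: approximate $W$ in $Y$, and then the kernel in $L^1$, by functions in $C_c$.

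If $f\in X$ and $f=-R_0Wf$, then $Wf\in H^{-1}$, so $f\in H^1$ and $H_Wf=zf$. Hence $f=0$. The Fredholm alternative and the compactness of $\gamma\times K$ finish the proof.
\end{proof}

Let $\B$ be the space of bounded operators $X\to X'$; it contains $L^{d/2}$. Let $\A$ be the space of bounded operators $H^{-1}+X\to H^1\cap X'$. The Sobolev embeddings $H^1\subset X_2$ and $X_2'\subset H^{-1}$ show that $\A$ is an algebra contained in $\B$. They also show that its elements are bounded on $L^2$, $X$, $X_2$, $X'$ and $X_2'$.

By Lemma \ref{Lres} with $b=2^*$ and a Neumann series, there is $\delta>0$ such that
\be\label{P}
\PP(B)=\frac1{2\pi i}\oint_\gamma R_0B(I+R_0B)^{-1}R_0\,dz
\ee
is defined on the $\delta$-neighborhood of $K$ in $\B$. We have $R_0:H^{-1}+X\to X$ and $R_0:X'\to H^1\cap X'$. So $\PP$ is a smooth map into $\A$, with bounded derivatives of every order.

For symmetric $B$, the integrand equals $R_0-(-\Delta+B-z)^{-1}$, where $-\Delta+B$ is the form sum. Since $\oint_\gamma R_0\,dz=0$, the operator $\PP(B)$ is the spectral projection of $-\Delta+B$ on the interior of $\gamma$. In particular, after decreasing $\delta$, we have $\PP(W)=P_W$ for real potentials in the neighborhood. By scaling, $P_p(t)$ is uniformly bounded on $X$, $X_2$, $X'$ and $X_2'$.

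For $0<\eta\le1$, compactness gives $M$ such that
$$W^\flat=W\mathbf 1_{\{|x|\le M,\ |W|\le M\}}\quad\text{satisfies}\quad\|W-W^\flat\|_{d/2}\le\eta\quad\text{for all }W\in K.$$
Below, $C_\eta$ may depend on $\eta$, but $C$ does not.

\begin{lemma}\label{Lfix}
The following hold uniformly for $W\in K$.
\begin{itemize}
\item[a)] $\|P_{W'}-P_W\|_{X\to X}\le C\|W'-W\|_{d/2}$ for real $W'$ with $\|W'-W\|_{d/2}<\delta$.
\item[b)] $\|Wg\|_{X'}+\|P_Wg\|_X\le C\eta\|g\|_X+C_\eta\|g\|_\rho$.
\item[c)] If $(i\partial_t+H_W)v=F$ on an interval and $v$ vanishes at its left endpoint, then $\|v\|_{L^2_tX}\le C(\|F\|_{L^2_tX'}+\|P_Wv\|_{L^2_tX})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) follows from the bound on the derivative of $\PP$.

In b), H\"older's inequality gives $\|Wg\|_{X'}\le\eta\|g\|_X+\|W^\flat\|_{2d/5}\|g\|_\rho$. Commuting $R_0W$ with $(I+R_0W)^{-1}$ in \eqref{P} gives $\|P_Wg\|_X\le C\sup_{z\in\gamma}\|WR_0(z)g\|_{X'}$. Finally, $R_0$ is bounded on $X$ and on $L^\rho$.

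For each $W$, c) follows from \eqref{miz}. For $W'$ near $W$, move $(W'-W)v$ to the right side, use a), and absorb the errors. The constant is thus locally bounded, hence bounded on $K$.
\end{proof}

\begin{lemma}\label{Lder}
Under the hypotheses of Theorem \ref{T1}, $P_p(t)$ is locally absolutely continuous and almost everywhere differentiable in the operator norm of $L^2$. With $r$ as in \eqref{free},
\be\label{der}
\|\dot P_p(t)\|_{L^2\to L^{r'}}\le C\|\partial_tV(t)\|_q .
\ee
\end{lemma}

\begin{proof}
Both sides of \eqref{der} are translation invariant and scale as $\lambda^{-2/p'}$. Working near a given time, we may therefore assume that $V(t)$ is close to $K$ in $Y$.

Take $b=2q'$. Since $\frac d3\le q\le\frac d2$, we have $2^*\le b\le\rho$, and $b=\infty$ only for $(d,p)=(3,2)$. For $a\in\{2,r\}$ we have $2\le a\le 2^*$ and $\frac1a-\frac1b\le\frac3{2d}<\frac2d$. Young's inequality gives $R_0:L^a\to X\cap L^b$. By Lemma \ref{Lres}, the resolvent
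$$R_t(z)=(H(t)-z)^{-1}=(I+R_0V(t))^{-1}R_0$$
is uniformly bounded from $L^a$ to $L^b$, and norm continuous in $t$. The resolvent identity gives, for $f\in L^2$ and $g\in L^2\cap L^a$,
$$
\langle(P_p(t)-P_p(s))f,g\rangle=\frac1{2\pi i}\oint_\gamma\big\langle(V(t)-V(s))R_s(z)f,R_t(\bar z)g\big\rangle\,dz.
$$
As $\frac1q+\frac2b=1$, this is at most $C\|V(t)-V(s)\|_q\|f\|_2\|g\|_a$. The formula also shows that $P_p$ is differentiable wherever $V$ is differentiable in $L^q$.
\end{proof}

\begin{lemma}\label{Leq}
Let $\Pi(t)$ be orthogonal projections, locally bounded in $\A$, which are locally absolutely continuous and almost everywhere differentiable in the operator norm of $L^2$. Suppose that $H\Pi$ is locally bounded in that norm, and set $[H,\Pi]=H\Pi-(H\Pi)^*$. If $\psi$ solves \eqref{eq}, then $\phi=(I-\Pi)\psi$ solves
$$(i\partial_t+H)\phi=(I-\Pi)\Psi-(i\dot\Pi+[H,\Pi])\psi.$$
\end{lemma}

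\begin{proof}
For $g\in C_c^\infty$, the function $h=\Pi(t)g$ is a solution with source $i\dot\Pi g+H\Pi g\in L^1_{t,\rm loc}L^2_x$. By \eqref{mass}, $i\partial_t(\Pi\psi)=\Pi\Psi+i\dot\Pi\psi-(H\Pi)^*\psi$ in distributions. Add $H\Pi\psi$ and subtract the result from \eqref{eq}.
\end{proof}

\subsection{Freezing the potential}
\begin{definition}
We say that $V$ is $(\eta,L)$-slow on an interval $J$ if, for all $s,t\in J$,
$$
\|V(t)\|_{d/2}\ge\eta\ \text{ and }\ \|V(s)-V(t)\|_{d/2}\ge\eta\quad\Longrightarrow\quad\lambda(t)^2|s-t|\ge L.
$$
\end{definition}

\begin{proposition}\label{freeze}
There are $\eta,L,C>0$, depending only on $d$ and $K$, with the following property. Let $V$ be $(\eta,L)$-slow on a compact interval $J$, and let $\psi,u\in L^2(J;X)$ satisfy $\psi=u-\Gamma(V\psi)$. Then
$$\|\psi\|_{L^2(J;X)}\le C\big(\|u\|_{L^2(J;X)}+\|P_p\psi\|_{L^2(J;X)}\big).$$
\end{proposition}

\begin{proof}
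Write $\|\cdot\|$ for the norm of $L^2(J;X)$, and take $\eta<\min(1,\delta/2)$.

\emph{Step 1: the intervals.} Let $J=[t_0,T]$. Let $t_j$ be the first time after $t_{j-1}$ at which $\|V(t_j)-V(t_{j-1})\|_{d/2}=\eta$. By uniform continuity the process stops at some $t_n$, $n\ge0$. Set $t_{n+1}=T$, $I_0=\emptyset$, and $I_j=[t_{j-1},t_j]$ for $1\le j\le n+1$. For $0\le j\le n$ put
$$
\Omega_j=I_j\cup I_{j+1},\qquad V_j=V(t_j),\qquad P_j=P_p(t_j),\qquad \mu_j=\lambda(t_j)^{-2}.
$$
Almost every time lies in at most two of the $\Omega_j$. On $\Omega_j$ we have $\|V-V_j\|_{d/2}\le2\eta$, and so $\|P_p-P_j\|_{X\to X}\le C\eta$.

Call $j$ \emph{large} if $\|V_j\|_{d/2}\ge\eta$. For large $j$, slowness gives
\be\label{len}
|I_j|\ge L\mu_j\ \ (j\ge1),\qquad|I_{j+1}|\ge L\mu_j\ \ (j\le n-1).
\ee
Let $V_j^\flat$ be the rescaled and translated $W_{t_j}^\flat$ if $j$ is large, and $0$ otherwise. Define $V^\flat=V_j^\flat$ on $I_j$ for $j\le n$, and $V^\flat=V_n^\flat$ on $I_{n+1}$. Then $\|V-V^\flat\|_{d/2}\le3\eta$. With $f=V^\flat\psi$ and $w=u-\Gamma((V-V^\flat)\psi)$, we have
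\be\label{w}
\psi=w-\Gamma f,\qquad\|w\|\le\|u\|+C\eta\|\psi\|.
\ee
Scaling gives $\|V_k^\flat\|_{2d/5}\le C_\eta\mu_k^{1/4}$. Hence, for $k\le n$,
\be\label{f}
\|f(s)\|_{\rho'}\le C_\eta\mu_k^{1/4}\|\psi(s)\|_X\qquad(s\in I_k),
\ee
and $f=0$ on $I_k$ unless $k$ is large.

\emph{Step 2: the commutators.} Let $\chi_0=1$. For $j\ge1$, let $\chi_j$ be $0$ before $I_j$, $1$ after $I_j$, and affine on $I_j$, continuously. For large $j$ define
$$
c_j=\chi_j\Gamma f-\Gamma(\chi_jf),\qquad e_j(t)=\mu_j^{1/4}\|c_j(t)\|_\rho .
$$
Set $e_j=0$ for the other $j$. We claim that
\be\label{comm}
\sum_j\|e_j\|_{L^2(\Omega_j)}^2\le C_\eta L^{-1}\|\psi\|^2.
\ee

Since $c_0=0$, take $j\ge1$ large and $t\in\Omega_j$. Then
$$c_j(t)=-i\int_{t_0}^t(\chi_j(t)-\chi_j(s))\,e^{-i(t-s)\Delta}f(s)\,ds.$$
Only times $s\in I_k$ with $k\le j$ large contribute. For such $s$ write $\mu(s)=\mu_k$. We have
\be\label{chi}
|\chi_j(t)-\chi_j(s)|\le\min\Big(1,\frac{t-s}{L\mu}\Big)\quad\text{for both }\mu=\mu_j\text{ and }\mu=\mu(s).
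\ee
Indeed, $\chi_j$ has Lipschitz constant $|I_j|^{-1}$, so \eqref{len} gives the bound for $\mu_j$ and for $\mu_k$ with $k\in\{j-1,j\}$. If $k\le j-2$, then $t-s\ge|I_{k+1}|\ge L\mu_k$ and the minimum equals $1$.

For $\tau>0$ put
$$
\kappa_\mu(\tau)=\mu^{1/2}\min\Big(1,\frac\tau{L\mu}\Big)\tau^{-3/2}.
$$
Its integral over $(0,\infty)$ is $4L^{-1/2}$, whatever $\mu$ is. Use the dispersive estimate, \eqref{f}, and the geometric mean of the two bounds \eqref{chi}. This gives
$$
e_j(t)\le C_\eta\int\kappa_{\mu_j}(t-s)^{1/2}\kappa_{\mu(s)}(t-s)^{1/2}\|\psi(s)\|_X\,ds,
$$
the integral being over the contributing times $s<t$. By Cauchy--Schwarz,
$$
e_j(t)^2\le C_\eta L^{-1/2}\int\kappa_{\mu(s)}(t-s)\|\psi(s)\|_X^2\,ds.
$$
Integrating over $\Omega_j$ and summing in $j$ proves \eqref{comm}, by bounded overlap.

\emph{Step 3: the frozen equation.} Write $\|\cdot\|_j$ for the norm of $L^2(\Omega_j;X)$, and put
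$$N_j=\eta\|\psi\|_j+\|w\|_j+\|P_p\psi\|_j+C_\eta\|e_j\|_{L^2(\Omega_j)}.$$
For large $j$, let
$$v_j=-\Gamma(\chi_jf)=\chi_j(\psi-w)+c_j .$$
This function vanishes at the left endpoint of $\Omega_j$. By \eqref{free}, $\|v_j\|_j\le C\|\psi\|_j$, so $\|c_j\|_j\le C\|\psi\|_j+\|w\|_j$. Lemma \ref{Lfix}\,b), rescaled, now gives
$$\|V_jc_j\|_{L^2(\Omega_j;X')}+\|P_jc_j\|_j\le CN_j.$$
On $\Omega_j$ we have $\|V_j-V^\flat\|_{d/2}\le5\eta$ and
\begin{align*}
(i\partial_t-\Delta+V_j)v_j&=\chi_j(V_j-V^\flat)\psi-\chi_jV_jw+V_jc_j,\\
P_jv_j&=\chi_jP_p\psi+\chi_j(P_j-P_p)\psi-\chi_jP_jw+P_jc_j .
\end{align*}
Lemma \ref{Lfix}\,c) is scale invariant, and yields $\|v_j\|_j\le CN_j$. On $I_{j+1}$ we have $\chi_j=1$, so $V\psi=(V-V_j)\psi+V_j(v_j+w-c_j)$. Therefore
$$\|V\psi\|_{L^2(I_{j+1};X')}\le CN_j .$$
This also holds when $j$ is not large, since then $\|V\|_{d/2}\le2\eta$ on $I_{j+1}$.

\emph{Step 4: summation.} Square and sum over $0\le j\le n$. By \eqref{free}, \eqref{w} and \eqref{comm},
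$$
\|\psi\|\le\|u\|+C\|V\psi\|_{L^2(J;X')}\le C\big(\|u\|+\|P_p\psi\|\big)+\big(C\eta+C_\eta L^{-1/2}\big)\|\psi\|.
$$
Choose $\eta$ small, then $L$ large, and absorb the last term.
\end{proof}

From now on $\eta$ and $L$ are fixed, and \emph{slow} means $(\eta,L)$-slow.

\begin{lemma}\label{Lslow}
For $1\le p\le\infty$ there is $\epsilon_0=\epsilon_0(d,p,K)>0$ such that $V$ is slow on any interval on which one of the norms \eqref{norms} is at most $\epsilon_0$.
\end{lemma}

\begin{proof}
Here $d/q=2+2/p'$, and $q$ may be less than $1$. Since $|x|^{-2/p'}$ is in weak $L^{dp'/2}$, H\"older's inequality gives in both cases
\be\label{weak}
\|V(s)-V(t)\|_{L^{q,\infty}}\le C\epsilon_0|s-t|^{1/p'}.
\ee

We claim that there is $c>0$ with the following property. Let $W\in K$, and let $W'$ be a rescaled translate of an element of $K$. If $\|W\|_{d/2}\ge\eta$ and $\|W-W'\|_{d/2}\ge\eta$, then $\|W-W'\|_{L^{q,\infty}}\ge c$.

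Otherwise there are such pairs $W_n$, $W_n'=\lambda_n^2U_n(\lambda_n(\cdot-y_n))$, with $U_n\in K$ and $W_n-W_n'\to0$ in measure. Along a subsequence, $W_n\to W\ne0$ and $U_n\to U$ in $L^{d/2}$. As $W_n'$ is bounded in $L^{d/2}$, it converges weakly to $W$. If $|\log\lambda_n|+|y_n|$ were unbounded, a subsequence of $W_n'$ would converge weakly to $0$. So we may assume that $(\lambda_n,y_n)$ converges in $(0,\infty)\times\R^d$. Then $W_n'\to W$ strongly, contradicting $\|W_n-W_n'\|_{d/2}\ge\eta$.

Now let $\|V(t)\|_{d/2}\ge\eta$ and $\|V(s)-V(t)\|_{d/2}\ge\eta$. After rescaling, the claim and \eqref{weak} give
$$c\le C\epsilon_0\big(\lambda(t)^2|s-t|\big)^{1/p'}.$$
For small $\epsilon_0$, this forces $\lambda(t)^2|s-t|\ge L$ if $p>1$, and is impossible if $p=1$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}
By Lemma \ref{Lslow}, we can divide $[0,\infty)$ into finitely many intervals on which $V$ is slow. Their number is controlled by the relevant norm of $\partial_tV$. We take all norms over $[0,T]$, where those of $\psi$ are finite, and obtain bounds independent of $T$. Put $m=\|\psi\|_{L^\infty_tL^2_x}$ and $N=\|\Psi\|_{L^2_tX_2'}$.

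\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{Lder} and \ref{Leq}, $\phi=P_c\psi$ satisfies
$$
(i\partial_t+H)\phi=P_c\Psi-i\dot P_p\psi,\qquad\|\dot P_p\psi\|_{L^p_tL^{r'}_x}\le Cm\|\partial_tV\|_{L^p_tL^q_x}.
$$
On each interval of the division, Duhamel's formula reads $\phi=u-\Gamma(V\phi)$, with $\|u\|_{L^2_tX_2}\les m+N$ by \eqref{free}. Since $P_p\phi=0$, Proposition \ref{freeze} bounds $\phi$ in $L^2_tX$. Then $V\phi$ is bounded in $L^2_tX'$, and \eqref{free} upgrades $X$ to $X_2$. Summing over the intervals gives
$$\|\phi\|_{L^2_tX_2}\les m+N.$$

Apply \eqref{mass} with $h=\psi$, and write $\langle\Psi,\psi\rangle=\langle\Psi,\phi\rangle+\langle P_p\Psi,\psi\rangle$. We obtain
$$m^2\les\|\psi_0\|_2^2+N(m+N)+m\|P_p\Psi\|_{L^1_tL^2_x}.$$
These two bounds imply \eqref{main}. Finally, $(i\partial_t-\Delta)\phi\in L^2_tX_2'+L^p_tL^{r'}_x$ on $[0,\infty)$. By \eqref{free}, $e^{it\Delta}\phi(t)$ is Cauchy in $L^2$, which gives \eqref{scat}.
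\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The same argument applied to $\psi$ itself gives
$$\|\psi\|_{L^2_tX_2}\les m+N+\|P_p\psi\|_{L^2_tX}.$$
By \eqref{mass}, $m^2\les\|\psi_0\|_2^2+N\|\psi\|_{L^2_tX_2}$. Combine the two.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Take a negative multiple $W$ of a nonnegative radial function in $C_c^\infty$, with coupling constant strictly between the first two Birman--Schwinger thresholds. Then $W$ is regular, and $H_W$ has one negative eigenvalue $E$, which is simple. Its eigenfunction $\varphi$ is real, radial and Schwartz.

Since $x_1\varphi\perp\varphi$, we can solve $(H_W-E)\zeta=x_1\varphi$ in $H^2$. The solution is smooth, and is Schwartz because $\zeta=R_0(E)(x_1\varphi-W\zeta)$.

Let $y(t)=\sin((1+t)^\alpha)$, so that $y^{(j)}=O((1+t)^{j(\alpha-1)})$. The potential $V=W(x-ye_1)$ satisfies i) and ii), and is supported in a fixed ball. This gives the claim about \eqref{norms}. With $\xi=x-ye_1$ and $\dot\theta=E-\dot y^2/4$, define
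$$\Phi(x,t)=e^{i\theta-i\dot y\xi_1/2}\big(\varphi(\xi)-\tfrac12\ddot y\,\zeta(\xi)\big).$$
For any $v(\xi,t)$, differentiation gives
$$
(i\partial_t+H)\big(e^{i\theta-i\dot y\xi_1/2}v\big)=e^{i\theta-i\dot y\xi_1/2}\big(i\partial_t+H_W-E+\tfrac12\ddot y\,\xi_1\big)v,
$$
where the right side is computed in the variables $(\xi,t)$. Hence
$$
F:=(i\partial_t+H)\Phi=-e^{i\theta-i\dot y\xi_1/2}\big(\tfrac i2y^{(3)}+\tfrac14\ddot y^2\xi_1\big)\zeta(\xi),
$$
which is $O((1+t)^{3\alpha-3})$ in $L^2\cap X'$. Now expand the exponential in $\Phi$. Since $P_c(t)$ annihilates $\varphi(\xi)$ and fixes $\xi_1\varphi(\xi)$,
\be\label{low}
\|P_c(t)\Phi(t)\|_X\ge c|\dot y(t)|-C(1+t)^{2\alpha-2},\qquad c>0.
\ee

a) If $\alpha=\frac12$, then $\dot y\notin L^2$, so $P_c\Phi\notin L^2_tX$. On the other hand $F\in L^1_tL^2_x$. Suppose that $P_c\psi\in L^2_tX$ for all solutions with $\Psi=0$. The closed graph theorem gives $\|P_c\psi\|_{L^2_tX}\le C\|\psi(0)\|_2$. By unitarity, we may replace $\psi(0)$ by $\psi(s)$ for any $s$. Duhamel's formula and Minkowski's inequality then give
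$$\|P_c\Phi\|_{L^2_tX}\le C\big(\|\Phi(0)\|_2+\|F\|_{L^1_tL^2_x}\big)<\infty,$$
a contradiction.

b) If $\alpha<\frac12$, take $\psi=(1+t)^{1/2-\alpha}\Phi$. Its source is $O((1+t)^{-1/2-\alpha})$ in $X'$, hence lies in $L^2_tX'$. By \eqref{low},
$$\|P_c\psi(t)\|_X\ge c\alpha(1+t)^{-1/2}\big|\cos((1+t)^\alpha)\big|-C(1+t)^{\alpha-3/2}.$$
The first term is not in $L^2_t$, and the second is. \qed

\subsection{Proof of Theorem \ref{T4}}
Define
$$\epsilon(t)^k=\sup_{\sigma>0}\frac1\sigma\int_t^{t+\sigma}\|\partial_t^kV(s)\|_{d/2}\,ds.$$
By the maximal theorem, $\epsilon^k\in L^2\cap L^\infty$. The Taylor polynomial of $V$ of degree $k-1$ at $t$ is bounded by $C+\sigma^k\epsilon(t)^k$ on $[t,t+\sigma]$. Bounding its coefficients and letting $\sigma\to1/\epsilon(t)$ gives, for almost every $t$,
\be\label{GN}
\|\partial_t^jV(t)\|_{d/2}\le C\epsilon(t)^j,\qquad1\le j\le k.
\ee
For $j=k$ this is Lebesgue's differentiation theorem.

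For $1\le j\le k$, write $A\in O_j$ if $A$ is an $\A$-valued $W^{k-j,\infty}$ function on some half-line and
$$\|\partial_t^lA\|_\A\le C\epsilon^{j+l},\qquad0\le l\le k-j.$$
If $j<k$, the norm of such an $A$ is Lipschitz and in $L^{2k/j}$, so it tends to $0$. For the same reason $\|\partial_tV\|_{d/2}\to0$. Thus $V$ is slow for large $t$.

By translation invariance, $\PP$ is defined, with the same bounds, near all translates of $K$. Set
$$B_0=0,\qquad\Pi_j=\PP(V+B_j),\qquad B_{j+1}=i[\dot\Pi_j,\Pi_j],\qquad D_j=B_j-B_{j-1}.$$
We show by induction that for $1\le j\le k$, $B_j$ is defined and symmetric for large $t$, and $D_j\in O_j$. The case $j=1$ follows from \eqref{GN} and the chain rule.

Assume the claim up to some $j<k$. Then $B_j\to0$, so $\Pi_j$ is defined for large $t$. It is an orthogonal projection, so $B_{j+1}$ is symmetric. For $0\le s\le1$ and $1\le l\le k-j$, the $l$-th time derivative of $V+B_{j-1}+sD_j$ is $O(\epsilon^l)$ in $\B$. By the chain rule, the same bound holds for $\Pi_j$, for $\Pi_{j-1}$, and for $\PP'(V+B_{j-1}+sD_j)$ in their respective norms. Leibniz's rule then gives
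$$\Pi_j-\Pi_{j-1}=\int_0^1\PP'(V+B_{j-1}+sD_j)D_j\,ds\in O_j,$$
and consequently
$$D_{j+1}=i[\dot\Pi_j-\dot\Pi_{j-1},\Pi_j]+i[\dot\Pi_{j-1},\Pi_j-\Pi_{j-1}]\in O_{j+1}.$$
This completes the induction.

Take $\Pi=\Pi_{k-1}$. Then $\|\Pi-P_p\|_\A\les\|B_{k-1}\|_\A\to0$. The operator $H\Pi=(H+B_{k-1})\Pi-B_{k-1}\Pi$ is uniformly bounded on $L^2$. Since $\Pi$ commutes with $H+B_{k-1}$, we have $[H,\Pi]=-[B_{k-1},\Pi]$. Differentiating $\Pi^2=\Pi$ gives $\Pi\dot\Pi\Pi=0$ and $i\dot\Pi=[B_k,\Pi]$. By Lemma \ref{Leq}, $\phi=(I-\Pi)\psi$ therefore satisfies
$$(i\partial_t+H)\phi=-[D_k,\Pi]\psi,\qquad\|[D_k,\Pi]\psi\|_{L^2_tX'}\les\|\epsilon^k\|_{L^2}\|\psi_0\|_2.$$

Apply Proposition \ref{freeze} on $[T,T']$. Since $P_p\phi=(P_p-\Pi)\phi$, the term $\|P_p\phi\|_{L^2_tX}$ can be absorbed when $T$ is large, uniformly in $T'$. As in the proof of Theorem \ref{T1}, \eqref{free} gives the bound in $L^2_tX_2$ and the convergence of $e^{it\Delta}\phi(t)$ in $L^2$. Finally $\|\phi(t)-P_c(t)\psi(t)\|_2\to0$, which proves \eqref{scat}. \qed

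\end{document}
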